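\documentclass{amsart}
\usepackage[letterpaper, margin=1.4in]{geometry}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\tcX}{\widetilde{\cX}}
\newcommand{\tOmega}{\widetilde{\Omega}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\twopi}{2\pi\sqrt{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
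\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Hodge-theoretic Open/Closed Correspondence via a Pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Song Yu's B-model open/closed correspondence for toric Calabi-Yau 3-orbifolds with a framed Aganagic-Vafa brane. The correspondence compares the Hori-Vafa mirror 3-fold $\mathcal{X}^\vee$, taken relative to a divisor $\mathcal{Y}$, with the Hori-Vafa mirror $\widetilde{\mathcal{X}}^\vee$ of a toric Calabi-Yau 4-orbifold. We view $\widetilde{\mathcal{X}}^\vee$ as the complement of two fibers in the total space of a pencil with base locus $\mathcal{Y}$, one of the two fibers being $\mathcal{X}^\vee$. Leray's tube map then gives a period-preserving isomorphism $H_3(\mathcal{X}^\vee, \mathcal{Y}; \mathbb{Z}) \cong H_4(\widetilde{\mathcal{X}}^\vee; \mathbb{Z})$, whose transpose is an isomorphism of variations of mixed Hodge structures after a Tate twist. In particular, the correspondence holds over the integers, as Yu conjectured.
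\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect:Intro}

\subsection{Open/closed correspondence and the B-model}
Mayr \cite{Mayr01} and Lerche-Mayr \cite{LM01} predicted that disk amplitudes of a Calabi-Yau 3-fold with a brane can be computed by closed strings on a Calabi-Yau 4-fold. Let $\cX$ be a semi-projective toric Calabi-Yau 3-orbifold and $\cL \subset \cX$ an outer Aganagic-Vafa brane \cite{AV00} with framing $f = \fb/\fa \in \bQ$. Liu and Yu \cite{LY21,LY22} constructed the dual toric Calabi-Yau 4-orbifold $\tcX$ and proved the prediction for Gromov-Witten invariants.

On the mirror side, Lerche-Mayr-Warner \cite{LMW02} proposed to describe the brane by the cohomology of the mirror 3-fold relative to a divisor. Yu \cite{Yu25} compared this relative theory with the absolute theory of the mirror 4-fold in two main theorems, one on cycles and periods and one on mixed Hodge structures, which are proved there by separate methods. In this paper, we deduce both from a single construction, which moreover works over $\bZ$.

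\subsection{Hori-Vafa mirrors, integral cycles, and periods}
The toric data of $\cX$ determine a Laurent polynomial $H(X,Y,q)$ depending on closed moduli $q$, and the brane contributes an open modulus $x \in \bC^*$. On $A := \bC^2 \times (\bC^*)^2$, with coordinates $(u,v,X,Y)$, consider the functions
$$
  F := H(X,Y,q) - uv, \qquad G := 1 + x^{\fa}X^{-\fa}Y^{-\fb}.
$$
With $\tq = (q,x)$, the Hori-Vafa mirrors \cite{HV00} of $\cX$, $\tcX$ and the divisor that models the brane are
\begin{equation}\label{eqn:Mirrors}
\begin{gathered}
  \cX^\vee_q = \{F = 0\} \subset A, \qquad \tcX^\vee_{\tq} = \{F + ZG = 0\} \subset A \times \bC^*,\\
  \cY_{q,x} = \{F = G = 0\} \subset \cX^\vee_q,
\end{gathered}
\end{equation}
where $Z$ is the coordinate on $\bC^*$. The two mirrors carry holomorphic volume forms $\Omega_q$, $\tOmega_{\tq}$. We let $\tq$ range over any open set $U$ on which the regularity conditions of Assumption \ref{assump:Regular} hold. The domain $\tU_\epsilon$ used in \cite{Yu25} is such a set.

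\begin{theorem}[See Theorem \ref{thm:Cycles}]\label{thm:IntroCycles}
Every $\tq = (q,x) \in U$ determines an isomorphism
$$
  \iota: H_3(\cX^\vee_q, \cY_{q,x}; \bZ) \xrightarrow{\ \sim\ } H_4(\tcX^\vee_{\tq}; \bZ)
  \qquad \text{with} \qquad
  \int_{\iota(\Gamma)} \tOmega_{\tq} = \twopi \int_\Gamma \Omega_q
$$
for all classes $\Gamma$.
\end{theorem}

This contains \cite[Theorem 1.3]{Yu25}, which provides an injection that becomes bijective over $\bQ$. Bijectivity over $\bZ$ is conjectured in \cite[Remark 1.4]{Yu25}; see Remark \ref{rem:Comparison}.

The idea is to allow both $Z = 0$ and $Z = \infty$ in \eqref{eqn:Mirrors}. The result is the blow-up $B$ of $A$ along $\cY$ (we omit the parameters), with exceptional divisor $E = \cY \times \bP^1$. The two added fibers are $\cX^\vee$ and $\cD := \{G = 0\} \cong \bC^2 \times \bC^*$. There are natural maps
$$
  H_3(\cX^\vee, \cY) \longrightarrow H_4(B \setminus \cX^\vee, E \setminus \cX^\vee) \longleftarrow H_4(B \setminus \cX^\vee) \longleftarrow H_4(\tcX^\vee),
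$$
of which the first is Leray's tube map and the others come from inclusions. They are bijective because $A$ and $\cY$ have no homology above degree 2 and $\cD$ has none above degree 1. The identity of periods is the residue formula at $Z = 0$.

\subsection{Variations of mixed Hodge structures}
Residues and pullbacks respect mixed Hodge structures. The same diagram therefore compares the variations of mixed Hodge structures (VMHS) on the two sides.

\begin{theorem}[See Theorem \ref{thm:VMHS}]\label{thm:IntroVMHS}
The transpose of $\iota$, divided by $\twopi$, is an isomorphism of VMHS over $U$
$$
  H^4(\tcX^\vee_{\tq}; \bC) \otimes T(1) \xrightarrow{\ \sim\ } H^3(\cX^\vee_q, \cY_{q,x}; \bC),
$$
where $T(1)$ is the Tate structure. It matches the integral lattices and sends $[\tOmega_{\tq}]$ to $[\Omega_q]$.
\end{theorem}

This contains \cite[Theorem 1.5]{Yu25}.

\subsection{Related works}

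\subsubsection{The original proofs}
In \cite[Section 5]{Yu25}, the group $H_3(\cX^\vee, \cY; \bZ)$ is first split into two summands, using conic fibrations \cite{DK11,CLT13} and degenerations of the mirror curve. Then 4-cycles are built for each summand, and injectivity and the equality of ranks are derived from Picard-Fuchs systems. In \cite[Section 6]{Yu25}, the VMHS are compared through Jacobian-type rings \cite{Batyrev93,Stienstra98,KM10}, together with an extension of \cite{KM10} announced there as joint work with Aleshkin. We need none of these ingredients. We do take from \cite{Yu25} the idea of regarding $\cX^\vee$ as the fiber over $Z = 0$ and moving a 3-chain around a small circle in $Z$. What we add is the fiber at infinity and the blow-down to $A$, which let exact sequences replace the explicit constructions. The description of Picard-Fuchs solutions by disk functions in \cite[Proposition 1.2]{Yu25} is a separate result, which we neither use nor reprove.

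\subsubsection{Tubes and blow-ups}
Mayr \cite[Appendix A]{Mayr01} related 4-fold periods to chain integrals by integrating out a variable that appears linearly. Aganagic-Beem \cite{AB09} obtained 4-cycles as circle fibrations over relative 3-chains, in a different 4-fold that is a conic bundle over the 3-fold. Tubes over relative chains are used by Li-Lian-Yau \cite{LLY12}, and a blow-up of the 3-fold is used by Grimm-Ha-Klemm-Klevers \cite{GHKK09} to study brane superpotentials. Our tools are classical: the blow-up of the base locus of a pencil, as in Lefschetz theory, the residue calculus of Leray \cite{Leray59}, and the toric compactifications of Khovanskii \cite{Khovanskii77}.

\subsection{Organization of the paper}
Section \ref{sect:Geometry} fixes the notation and introduces the pencil. Theorem \ref{thm:IntroCycles} is proved in Section \ref{sect:Cycles} and Theorem \ref{thm:IntroVMHS} in Section \ref{sect:VMHS}.

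\section{Mirror geometries}\label{sect:Geometry}
In this section, we recall the mirror families of \cite[Sections 5.1, 5.2]{Yu25} and place them in a pencil. Varieties are complex, and homology has integer coefficients.

\subsection{Laurent polynomials}
The open geometry enters only through the following data: a 2-dimensional convex lattice polygon $\Delta \subset \bR^2$, a Laurent polynomial
$$
  H(X,Y,q) = \sum_{(m,n) \in \Delta \cap \bZ^2} c_{m,n}(q) X^m Y^n
$$
whose coefficients are monomials in $q$, and coprime integers $\fa > 0$ and $\fb$. The Laurent polynomial of the closed geometry is $\tH = H + ZG$, where $G = 1 + x^{\fa}X^{-\fa}Y^{-\fb}$ and $x \neq 0$.

As $\fa$ and $\fb$ are coprime, $Y_0 \mapsto (e^{\pi\sqrt{-1}/\fa} x Y_0^{-\fb}, Y_0^{\fa})$ is an isomorphism from $\bC^*$ onto the curve $\{G = 0\} \subset (\bC^*)^2$. Let $H_0(Y_0,q,x)$ be the restriction of $H$ to this curve. Its exponents lie in the interval $\Delta_0$ that is the image of $\Delta$ under $(m,n) \mapsto \fa n - \fb m$. For a face $\Delta'$ of $\Delta$, possibly $\Delta$ itself, let $H^{\Delta'}$ be the sum of the terms of $H$ with exponent in $\Delta'$.

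\begin{assumption}\label{assump:Regular}
The parameter $\tq = (q,x)$ varies in an open set $U$ at each point of which:
\begin{itemize}
  \item[(R1)] $H$ has Newton polygon $\Delta$, and for each face $\Delta'$, the function $H^{\Delta'}$ and its differential have no common zero in $(\bC^*)^2$;
  \item[(R2)] $H_0$ has Newton polytope $\Delta_0$, and its zeros in $\bC^*$ are simple.
\end{itemize}
\end{assumption}

Both conditions are part of the standing hypothesis \cite[Assumption 5.3]{Yu25} on $\tU_\epsilon$.

\begin{example}
For $\cX = \bC^3$ and $f = 1$, we have $H = 1 + X + Y$, $G = 1 + xX^{-1}Y^{-1}$, and $H_0 = 1 + Y_0 - xY_0^{-1}$. We may take $U = \bC \setminus \{0, -\frac14\}$.
\end{example}

\subsection{Hori-Vafa mirrors}
Let $A = \bC^2 \times (\bC^*)^2$ and $F = H - uv$, and define $\cX^\vee$, $\tcX^\vee$, $\cY$ by \eqref{eqn:Mirrors}. From now on we usually omit the parameters. Put $\eta := du \wedge dv \wedge \frac{dX}{X} \wedge \frac{dY}{Y}$. The volume forms are
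$$
  \Omega := \Res_{\cX^\vee} \frac{\eta}{F}, \qquad \tOmega := \Res_{\tcX^\vee} \frac{\eta \wedge \frac{dZ}{Z}}{F + ZG},
$$
where $\Res_{\{P = 0\}} \big(\frac{dP}{P} \wedge \alpha\big) = \alpha|_{\{P = 0\}}$. The holomorphic 3-form $\Omega$ is closed and restricts to zero on the complex surface $\cY$. Integration over relative cycles thus defines a class $[\Omega] \in H^3(\cX^\vee, \cY; \bC)$.

\subsection{The pencil}
Let $\cD := \{G = 0\} \subset A$, so that $\cD \cong \bC^2 \times \bC^*$ and $\cY = \cX^\vee \cap \cD$. Define
$$
  B := \{Z_0 F + Z_1 G = 0\} \subset A \times \bP^1, \qquad E := \cY \times \bP^1 \subset B, \qquad Z := Z_1/Z_0.
$$
We identify the fibers of $Z: B \to \bP^1$ over $0$ and $\infty$ with $\cX^\vee$ and $\cD$ respectively. They are disjoint in $B$, and
$$
  \tcX^\vee = B \setminus (\cX^\vee \sqcup \cD), \qquad \cX^\vee \cap E = \cY.
$$
The projection $B \to A$ is proper. It maps $E$ onto $\cY$, and it maps $B \setminus E$, which is the graph of $-F/G: A \setminus \cY \to \bP^1$, isomorphically onto $A \setminus \cY$.

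\begin{lemma}\label{lem:Smooth}
The varieties $\cY$ and $B$ are smooth. The hypersurfaces $\cX^\vee$, $\cD$, $E$ of $B$ are smooth and meet transversally.
\end{lemma}

\begin{proof}
On $A$, the form $dG$ vanishes nowhere, and $dF \neq 0$ along $\cX^\vee$ by (R1). The differential of $F|_{\cD} = H_0 - uv$ is non-zero along $\cY$ by (R2). So near a point of $\cY$ there are local coordinates $(F, G, y_1, y_2)$ on $A$. Over this neighborhood, $B \cap \{Z \neq \infty\}$ has coordinates $(Z, G, y_1, y_2)$ in which $E = \{G = 0\}$, and $B \cap \{Z \neq 0\}$ has coordinates $(Z^{-1}, F, y_1, y_2)$ in which $E = \{F = 0\}$. This proves the lemma near $E$, and away from $E$ it follows from $B \setminus E \cong A \setminus \cY$.
\end{proof}

\section{Integral cycles and periods}\label{sect:Cycles}
In this section, we fix $\tq \in U$ and obtain the correspondence of cycles from the tube map around $\cX^\vee \subset B$.

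\subsection{Open/closed correspondence of integral cycles and periods}
Our goal is the following statement.

\begin{theorem}\label{thm:Cycles}
There is an isomorphism $\iota: H_3(\cX^\vee, \cY) \to H_4(\tcX^\vee)$, given by \eqref{eqn:Iota} below, that satisfies
$$
  \int_{\iota(\Gamma)} \tOmega = \twopi \int_\Gamma \Omega \qquad \text{for all } \Gamma \in H_3(\cX^\vee, \cY).
$$
\end{theorem}

\subsection{Leray's tube map}\label{sect:Tube}
Let $M$ be a smooth variety and $S, N \subset M$ smooth closed hypersurfaces that meet transversally, where $N$ may be empty. Choose a tubular neighborhood of $S$ whose normal disks over $S \cap N$ lie in $N$. Replacing each point of a chain $\Gamma$ in $S$ by the boundary of its normal disk gives a chain $\tau\Gamma$ in $M \setminus S$, which we orient locally as $\Gamma \times S^1$. This operation commutes with the boundary and induces the \emph{tube map}
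$$
  \tau: H_{k-1}(S, S \cap N) \to H_k(M \setminus S, N \setminus S),
$$
which is independent of the choices. We use two classical facts.

\begin{theorem}[{\cite{Leray59}; see also \cite[Chapter III]{Pham11}}]\label{thm:Leray}
The tube map has the following properties.
\begin{itemize}
  \item[(a)] It fits into a long exact sequence
  \begin{align*}
    \cdots \to H_{k+1}(M, N) \to H_{k-1}(S, S \cap N) & \xrightarrow{\tau} H_k(M \setminus S, N \setminus S)\\
    & \to H_k(M, N) \to H_{k-2}(S, S \cap N) \to \cdots
  \end{align*}
  in which the arrow following $\tau$ is induced by inclusion.

  \item[(b)] Let $\varphi$, $\omega$ be holomorphic forms of top degree on $M \setminus S$, $S$ respectively. Suppose that near each point of $S$ we have $\varphi = \alpha \wedge \frac{dz}{z}$, where $z$ is a local equation of $S$ and $\alpha$ is holomorphic with $\alpha|_S = \omega$. Then $\int_{\tau\Gamma} \varphi = \twopi \int_\Gamma \omega$ for all $\Gamma \in H_{\dim_{\bC} S}(S, S \cap N)$.
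\end{itemize}
\end{theorem}

We recall the reasons. For $N = \emptyset$, (a) is the sequence of the pair $(M, M \setminus S)$ combined with the Thom isomorphism. The general case follows by taking the mapping cone of the inclusion $(N, N \setminus S) \to (M, M \setminus S)$, which preserves Thom classes by transversality. In (b), the form $\varphi$ is closed and vanishes on $N \setminus S$, so its integral does not depend on the radius of the tube, and one lets the radius tend to zero.

\subsection{Constructing 4-cycles and matching periods}
We remove the fiber over $Z = 0$ from $B$ and use the coordinate $t = Z^{-1}$:
$$
  B^\circ := B \setminus \cX^\vee = \{tF + G = 0\} \subset A \times \bC, \qquad E^\circ := E \setminus \cX^\vee = \cY \times \bC.
$$
Let $r: (B^\circ, \emptyset) \to (B^\circ, E^\circ)$ and $j: \tcX^\vee = B^\circ \setminus \cD \to B^\circ$ be the inclusions, and let $\tau$ be the tube map for $(M, S, N) = (B, \cX^\vee, E)$, which is defined by Lemma \ref{lem:Smooth}.

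\begin{lemma}\label{lem:Zigzag}
The three maps
$$
  H_3(\cX^\vee, \cY) \xrightarrow{\ \tau\ } H_4(B^\circ, E^\circ) \xleftarrow{\ r_*\ } H_4(B^\circ) \xleftarrow{\ j_*\ } H_4(\tcX^\vee)
$$
are isomorphisms.
\end{lemma}

\begin{proof}
The spaces $A$ and $\cD$ are homotopy equivalent to $S^1 \times S^1$ and $S^1$. The smooth affine surface $\cY$ has the homotopy type of a CW complex of dimension at most 2, by the Andreotti-Frankel theorem \cite[Theorem 7.2]{Milnor63}. Hence
$$
  H_k(A) = H_k(\cY) = 0 \quad \text{for } k \ge 3, \qquad H_k(\cD) = 0 \quad \text{for } k \ge 2.
$$

\emph{The map $\tau$.} The projection $B \to A$ is a closed surjection that is bijective over $A \setminus \cY$, so it induces a homeomorphism $B/E \cong A/\cY$. Since $E$ and $\cY$ are closed submanifolds, this gives $H_k(B, E) \cong H_k(A, \cY)$. The latter group lies between $H_k(A)$ and $H_{k-1}(\cY)$ in an exact sequence, so it vanishes for $k \ge 4$. Theorem \ref{thm:Leray}(a) now gives the exact sequence
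$$
  0 = H_5(B, E) \to H_3(\cX^\vee, \cY) \xrightarrow{\tau} H_4(B^\circ, E^\circ) \to H_4(B, E) = 0.
$$

\emph{The map $r_*$.} Since $E^\circ = \cY \times \bC$, the exact sequence of the pair $(B^\circ, E^\circ)$ reads
$$
  0 = H_4(\cY) \to H_4(B^\circ) \xrightarrow{r_*} H_4(B^\circ, E^\circ) \to H_3(\cY) = 0.
$$

\emph{The map $j_*$.} Theorem \ref{thm:Leray}(a) for $(M, S, N) = (B^\circ, \cD, \emptyset)$ gives the exact sequence
\[
  0 = H_3(\cD) \to H_4(\tcX^\vee) \xrightarrow{j_*} H_4(B^\circ) \to H_2(\cD) = 0. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Form}
The form $\tOmega$ extends holomorphically to $B^\circ$. Near each point of $\cX^\vee \subset B$, it equals $\alpha \wedge \frac{dZ}{Z}$ for a holomorphic 3-form $\alpha$ with $\alpha|_{\cX^\vee} = \Omega$.
\end{lemma}

\begin{proof}
We have
$$
  \frac{\eta \wedge \frac{dZ}{Z}}{F + ZG} = -\frac{\eta \wedge dt}{tF + G}.
$$
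On $A \times \bC$, the only pole of the right-hand side is a simple pole along the smooth hypersurface $B^\circ$. Its residue is the desired extension.

Next, put $P = F + ZG$ and let $d_A$ denote the differential in the directions of $A$. At a point of $\cX^\vee \times \{0\}$ we have $d_A P = dF \neq 0$, so nearby $\eta = d_A P \wedge \alpha$ for a holomorphic 3-form $\alpha$. Setting $Z = 0$ shows that $\alpha|_{\cX^\vee} = \Omega$. Moreover $\eta \wedge \frac{dZ}{Z} = dP \wedge \alpha \wedge \frac{dZ}{Z}$, so $\tOmega = \alpha \wedge \frac{dZ}{Z}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Cycles}]
By Lemma \ref{lem:Zigzag},
\begin{equation}\label{eqn:Iota}
  \iota := j_*^{-1} \circ r_*^{-1} \circ \tau
\end{equation}
is an isomorphism. By Lemma \ref{lem:Form}, $\tOmega$ is a holomorphic 4-form on $B^\circ$. It is closed and restricts to zero on the complex 3-fold $E^\circ$, so it can be integrated over classes in $H_4(B^\circ, E^\circ)$. In this group $\iota(\Gamma)$ becomes equal to $\tau\Gamma$. Theorem \ref{thm:Leray}(b) and Lemma \ref{lem:Form} then give
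\[
  \int_{\iota(\Gamma)} \tOmega = \int_{\tau\Gamma} \tOmega = \twopi \int_\Gamma \Omega. \qedhere
\]
\end{proof}

\begin{remark}
The cycle $\iota(\Gamma)$ is easy to picture. Since $H_2(\cD) = 0$, the cycle $\partial\Gamma$ in $\cY$ bounds a 3-chain $\Gamma'$ in $\cD$. Then $\iota(\Gamma)$ consists of the tube over $\Gamma$ near $Z = 0$ and the tube over $\Gamma'$ near $Z = \infty$, joined by the product of $\partial\Gamma$ and an annulus inside $\cY \times \bC^*$.
\end{remark}

\section{Variations of mixed Hodge structures}\label{sect:VMHS}
In this section, we let $\tq$ vary and show that the transpose of $\iota$ is flat and respects the Hodge and weight filtrations $\cF^\bullet$, $\cW_\bullet$.

\subsection{VMHS of Hori-Vafa mirrors}
We first record the usual consequence of regularity that makes the cohomology groups into local systems. The method is that of Khovanskii \cite{Khovanskii77}.

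\begin{lemma}\label{lem:Family}
The family of varieties $B$ over $U$ has a smooth projective relative compactification whose boundary, together with $\cX^\vee$, $\cD$, and $E$, is a relative simple normal crossing divisor. Consequently, the family of tuples $(B; \cX^\vee, \cD, E)$ is $C^\infty$ locally trivial over $U$.
\end{lemma}

\begin{proof}
Let $\Delta_F, \Delta_G \subset \bR^4$ be the Newton polytopes of $F, G$ in the variables $(u,v,X,Y)$. They are independent of $\tq$. For $w \in \bR^4$, let $F^w$, $G^w$ be the sums of the terms of least $w$-weight. On the cone $\sigma = \bR_{\ge 0}^2 \times \{0\}$ that defines the toric variety $A$, both least weights vanish, so $\sigma$ belongs to the normal fan of $\Delta_F + \Delta_G + [0,1]^4$. Take a smooth projective refinement of this fan that keeps its smooth cones \cite[Theorem 11.1.9]{CLS11}. It defines a toric compactification $\overline{A}$ of $A$.

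On the orbit of a cone with $w$ in its relative interior, local equations of the closures $\overline{\cX^\vee}, \overline{\cD} \subset \overline{A}$ restrict to $F^w$, $G^w$, up to monomial factors. These closures and the toric boundary therefore have simple normal crossings as soon as, for every $w$, the equations $F^w = 0$ and $G^w = 0$ define smooth, transverse (possibly empty) hypersurfaces in $(\bC^*)^4$. Now $G^w$ is either a monomial or $G$, and there are two cases for $F^w$.
\begin{itemize}
  \item If $F^w$ contains the term $-uv$, then $\partial F^w/\partial u \neq 0$ while $\partial G^w/\partial u = 0$, which suffices.

  \item Otherwise $F^w = H^{\Delta'}$ for a face $\Delta'$, and smoothness is (R1). Transversality is only an issue if $G^w = G$, that is, if $(w_3, w_4) \in \bR \cdot (-\fb, \fa)$. Then the restriction of $H^{\Delta'}$ to $\{G = 0\}$ is $H_0$ or the term of $H_0$ at an endpoint of $\Delta_0$. By (R2), it has simple zeros or no zeros.
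\end{itemize}
This holds for all $\tq$, so we obtain a relative simple normal crossing divisor in $\overline{A} \times U$. Blowing up $\overline{\cX^\vee} \cap \overline{\cD}$ preserves this property and gives the compactification. Local triviality follows as in Ehresmann's theorem, by lifting vector fields on $U$ to vector fields tangent to all components of the divisor.
\end{proof}

Thus $H^4(\tcX^\vee_{\tq}; \bC)$ and $H^3(\cX^\vee_q, \cY_{q,x}; \bC)$ are local systems on $U$, with lattices given by the classes of integral periods. Equipped with Deligne's mixed Hodge structures \cite{Deligne71} on the fibers, they are the usual geometric VMHS \cite{SZ85,PS08}. An isomorphism of VMHS is an isomorphism of local systems that is an isomorphism of mixed Hodge structures on every fiber. The Tate twist $V \otimes T(1)$ has the same complex vector space as $V$, with the lattice multiplied by $\twopi$ and with filtrations $\cF^{\bullet + 1}V$ and $\cW_{\bullet + 2}V$.

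\subsection{Open/closed correspondence of VMHS}
Let $\iota^*$ and $\tau^*$ denote the transposes of $\iota$ and $\tau$ on complex cohomology.

\begin{theorem}\label{thm:VMHS}
The maps
$$
  \Phi := \frac{1}{\twopi}\, \iota^*: H^4(\tcX^\vee_{\tq}; \bC) \otimes T(1) \to H^3(\cX^\vee_q, \cY_{q,x}; \bC)
$$
form an isomorphism of VMHS over $U$. It matches the lattices, and $\Phi[\tOmega_{\tq}] = [\Omega_q]$.
\end{theorem}

We need the standard fact that the residue is a morphism of mixed Hodge structures. We include the argument for relative cohomology.

\begin{lemma}\label{lem:Residue}
For $(M, S, N)$ as in Section \ref{sect:Tube}, the map
$$
  \frac{1}{\twopi}\, \tau^*: H^k(M \setminus S, N \setminus S; \bC) \otimes T(1) \to H^{k-1}(S, S \cap N; \bC)
$$
is a morphism of mixed Hodge structures.
\end{lemma}

\begin{proof}
It respects the lattices because $\tau$ is defined over $\bZ$. Choose a smooth compactification $\overline{M}$ whose boundary $D$ forms a simple normal crossing divisor with $\overline{S}$ and $\overline{N}$. For a local equation $z$ of $\overline{S}$ and forms $\alpha, \beta$ without poles along $\overline{S}$, the residue $\alpha \wedge \frac{dz}{z} + \beta \mapsto \alpha|_{z = 0}$ commutes with $d$ and with restriction to $\overline{N}$. It gives the vertical maps in the commutative square
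$$
  \xymatrix{
    \Omega^\bullet_{\overline{M}}(\log (D + \overline{S})) \ar[r] \ar[d] & \Omega^\bullet_{\overline{N}}(\log (D + \overline{S})) \ar[d] \\
    \Omega^{\bullet - 1}_{\overline{S}}(\log D) \ar[r] & \Omega^{\bullet - 1}_{\overline{S} \cap \overline{N}}(\log D).
  }
$$
The mixed cones of the rows compute the two relative cohomology groups with their filtrations \cite[Chapters 3--5]{PS08}. The vertical maps lower both the degree of a form and its number of logarithmic poles by one. The induced map from $H^k$ to $H^{k-1}$ therefore sends $\cF^p$ into $\cF^{p-1}$ and $\cW_m$ into $\cW_{m-2}$.

To identify this map, pass to Dolbeault resolutions and represent a class by a pair $(\varphi, \psi)$ of $C^\infty$ logarithmic forms on $\overline{M}$ and $\overline{N}$. Its value on $\tau\Gamma$ is $\int_{\tau\Gamma} \varphi - \int_{\tau\partial\Gamma} \psi$. As the radius of the tube tends to zero, this tends to $\twopi$ times the value of the pair of residues on $\Gamma$. So the induced map is $\frac{1}{\twopi}\tau^*$.
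\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:VMHS}]
By \eqref{eqn:Iota},
$$
  \Phi = \frac{1}{\twopi}\, \tau^* \circ (r^*)^{-1} \circ (j^*)^{-1}.
$$
The maps $j^*$ and $r^*$ are pullbacks along algebraic maps of pairs, so they are morphisms of mixed Hodge structures. So is $\frac{1}{\twopi}\tau^*$ after the twist, by Lemma \ref{lem:Residue}. All three are bijective by Lemma \ref{lem:Zigzag}, and a bijective morphism of mixed Hodge structures is an isomorphism \cite[Th\'eor\`eme 2.3.5]{Deligne71}. Hence $\Phi$ is an isomorphism of mixed Hodge structures on each fiber.

The maps $\tau$, $r_*$, $j_*$ depend only on the differentiable tuple $(B; \cX^\vee, \cD, E)$ and the normal orientation of $\cX^\vee$. They are therefore constant in the local trivializations of Lemma \ref{lem:Family}, and $\Phi$ is flat. Finally, by Theorem \ref{thm:Cycles}, $\Phi$ matches the lattices and $\Phi[\tOmega]$ has the same periods as $[\Omega]$.
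\end{proof}

\begin{remark}\label{rem:Comparison}
Over $\tU_\epsilon$, the periods of $\tOmega_{\tq}$ along a flat basis of 4-cycles are linearly independent functions of $\tq$, as recalled in \cite[Theorem 5.4]{Yu25}. Given this fact, which we have not used above, $\iota$ is the only locally flat family of homomorphisms that satisfies the period identity. The map of \cite{Yu25}, continued to nearby parameters as in the proof given there, is such a family. It thus agrees with $\iota$ and is surjective over $\bZ$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB09} M. Aganagic, C. Beem,
``The geometry of D-brane superpotentials,''
\texttt{arXiv:0909.2245}.

\bibitem{AV00} M. Aganagic, C. Vafa,
``Mirror symmetry, D-branes and counting holomorphic discs,''
\texttt{arXiv:hep-th/0012041}.

\bibitem{Batyrev93} V. Batyrev,
``Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori,''
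Duke Math. J. \textbf{69} (1993), no. 2, 349--409.

\bibitem{CLT13} K. Chan, S.-C. Lau, H.-H. Tseng,
``Enumerative meaning of mirror maps for toric Calabi-Yau manifolds,''
Adv. Math. \textbf{244} (2013), 605--625.

\bibitem{CLS11} D. Cox, J. Little, H. Schenck,
\emph{Toric varieties},
Grad. Stud. Math. \textbf{124}, Amer. Math. Soc., Providence, RI, 2011.

\bibitem{Deligne71} P. Deligne,
``Th\'eorie de Hodge, II,''
Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{40} (1971), 5--57.

\bibitem{DK11} C. Doran, M. Kerr,
``Algebraic $K$-theory of toric hypersurfaces,''
Commun. Number Theory Phys. \textbf{5} (2011), no. 2, 397--600.

\bibitem{GHKK09} T. Grimm, T.-W. Ha, A. Klemm, D. Klevers,
``The D5-brane effective action and superpotential in $N=1$ compactifications,''
Nuclear Phys. B \textbf{816} (2009), 139--184.

\bibitem{HV00} K. Hori, C. Vafa,
``Mirror symmetry,''
\texttt{arXiv:hep-th/0002222}.

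\bibitem{Khovanskii77} A. G. Khovanskii,
``Newton polyhedra and toroidal varieties,''
Funct. Anal. Appl. \textbf{11} (1977), 289--296.

\bibitem{KM10} Y. Konishi, S. Minabe,
``Local B-model and mixed Hodge structure,''
Adv. Theor. Math. Phys. \textbf{14} (2010), no. 4, 1089--1145.

\bibitem{Leray59} J. Leray,
``Le calcul diff\'erentiel et int\'egral sur une vari\'et\'e analytique complexe (Probl\`eme de Cauchy, III),''
Bull. Soc. Math. France \textbf{87} (1959), 81--180.

\bibitem{LM01} W. Lerche, P. Mayr,
``On $\mathcal{N} = 1$ mirror symmetry for open type II strings,''
\texttt{arXiv:hep-th/0111113}.

\bibitem{LMW02} W. Lerche, P. Mayr, N. Warner,
``$N = 1$ special geometry, mixed Hodge variations and toric geometry,''
\texttt{arXiv:hep-th/0208039}.

\bibitem{LLY12} S. Li, B. Lian, S.-T. Yau,
``Picard-Fuchs equations for relative periods and Abel-Jacobi map for Calabi-Yau hypersurfaces,''
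Amer. J. Math. \textbf{134} (2012), no. 5, 1345--1384.

\bibitem{LY21} C.-C. M. Liu, S. Yu,
``Open/closed correspondence via relative/local correspondence,''
Adv. Math. \textbf{410} (2022), paper no. 108696.

\bibitem{LY22} C.-C. M. Liu, S. Yu,
``Orbifold open/closed correspondence and mirror symmetry,''
\texttt{arXiv:2210.11721}.

\bibitem{Mayr01} P. Mayr,
``$N = 1$ mirror symmetry and open/closed string duality,''
\texttt{arXiv:hep-th/0108229}.

\bibitem{Milnor63} J. Milnor,
\emph{Morse theory},
Ann. of Math. Stud. \textbf{51}, Princeton Univ. Press, Princeton, NJ, 1963.

\bibitem{PS08} C. Peters, J. Steenbrink,
\emph{Mixed Hodge structures},
Springer-Verlag, Berlin, 2008.

\bibitem{Pham11} F. Pham,
\emph{Singularities of integrals: Homology, hyperfunctions and microlocal analysis},
Universitext, Springer, London, 2011.

\bibitem{SZ85} J. Steenbrink, S. Zucker,
``Variation of mixed Hodge structure. I,''
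Invent. Math. \textbf{80} (1985), 489--542.

\bibitem{Stienstra98} J. Stienstra,
``Resonant hypergeometric systems and mirror symmetry,''
in \emph{Integrable systems and algebraic geometry (Kobe/Kyoto, 1997)}, 412--452, World Sci. Publ., River Edge, NJ, 1998.

\bibitem{Yu25} S. Yu,
``Hodge-theoretic open/closed correspondence,''
\texttt{arXiv:2507.09941}.

\end{thebibliography}

\end{document}
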